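\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bbA{\mathbb{A}}
\def\bbF{\mathbb{F}}
\def\bbN{\mathbb{N}}
\def\bbP{\mathbb{P}}
\def\bbQ{\mathbb{Q}}
\def\bbZ{\mathbb{Z}}
\def\calW{\mathcal{W}}
\def\bfH{\mathbf{H}}
\def\bfS{\mathbf{S}}
\def\Rep{\operatorname{Rep}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}

\title[Hall algebras of quivers in positive characteristic]
{On Hall algebras of quivers in positive characteristic : constructible functions}
\author{Claude}
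\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hall product of constructible functions on the representations of a connected quiver $Q$ over an algebraically closed field of positive characteristic. We prove that it is associative if and only if $Q$ is a Dynkin quiver or an oriented cycle. When $Q$ has no oriented cycle, we prove that the subalgebra generated by the simple representations is associative if and only if $Q$ is Dynkin or Euclidean. Both statements hold for every prime and every nonzero ring of coefficients.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Ringel attached to a quiver $Q$ and a finite field an associative algebra whose structure constants count subrepresentations \cite{R90}. Over the complex numbers, the number of points may be replaced by the Euler characteristic. This gives the product
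\begin{equation}\label{product}
(f*g)(X)=\int_{Y\subseteq X}f(X/Y)\,g(Y)\,d\chi
\end{equation}
on constructible functions of representations, which is due to Schofield \cite{S}, Lusztig \cite{L91} and Riedtmann \cite{Ri}. It realizes the enveloping algebra of the positive part of the Kac--Moody algebra of $Q$. It also underlies the semicanonical basis \cite{L00} and Joyce's Lie algebras of functions on indecomposable objects \cite{J07}.

\smallskip

Formula \eqref{product} makes sense over any algebraically closed field, with the $\ell$-adic Euler characteristic. However, the proof of associativity uses the Fubini theorem for $\chi$, which fails in characteristic $p>0$. For instance, the Artin--Schreier map $\bbA^1\to\bbA^1$ has $p$ points in each fiber. For this reason the theory is developed in characteristic zero, see \cite{J06}, \cite{J07}.

The failure of the Fubini theorem does not decide whether this restriction is necessary. The theorem is only needed for the maps which forget one step in a flag of subrepresentations, and the Hall algebras defined by counting points or by perverse sheaves exist in all characteristics. So we may ask for which quivers the product \eqref{product} is associative in characteristic $p$. We do not know of a published conjecture on this question, nor of an earlier example of non-associativity. This paper gives a complete answer.

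\smallskip

\emph{Main results.} Fix an algebraically closed field $k$ of characteristic $p>0$ and a nonzero commutative ring $R$. Let $\bfH(Q)$ be the $R$-module of $R$-valued constructible functions on representations of $Q$ over $k$, with the product \eqref{product}. The word algebra will not imply associativity. An oriented cycle may consist of a single loop.

\begin{thmA}
Let $Q$ be a connected quiver. The algebra $\bfH(Q)$ is associative if and only if $Q$ is a Dynkin quiver or an oriented cycle.
\end{thmA}

The realization of Kac--Moody algebras only uses a small part of $\bfH(Q)$. This is the \emph{spherical subalgebra} $\bfS(Q)$, generated by the characteristic functions of the direct sums of copies of a simple representation. Its functions are much more special, and the threshold moves from finite type to tame type.

\begin{thmB}
Let $Q$ be a connected quiver without oriented cycles. The algebra $\bfS(Q)$ is associative if and only if $Q$ is a Dynkin quiver or a Euclidean quiver.
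\end{thmB}

In particular, for every wild quiver and every prime $p$, the construction of Schofield and Lusztig does not give an associative algebra. The same holds for Lusztig's algebra of functions on nilpotent varieties, see Corollary \ref{cor:Lusztig}. A change of coefficients does not help, because the associators which we exhibit take the value $1$.

\smallskip

\emph{An example.} Let $Q$ have two vertices and three parallel arrows, and let $1_v$ be the constant function in dimension $v$. Set $a=(p,p-1)$ and $b=(1,1)$. We construct a representation $X$ of dimension $(p+2,p+1)$ such that
$$\big((1_a*1_b)*1_b\big)(X)=5,\qquad \big(1_a*(1_b*1_b)\big)(X)=4 .$$
The difference comes from the wild ramification at infinity of the map $z\mapsto z^p+z^{p-1}$, which is realized by a Hecke correspondence between subrepresentations of $X$.

\smallskip

\emph{Earlier work.} The positive half of Theorem A is the familiar argument for Hall algebras of finite type, compare \cite{Ri}. The positive half of Theorem B is deduced from the Hall polynomials of Hubery \cite{H}, in the refined form due to Deng and Ruan \cite{DR}. The negative halves are new. They are reduced to two explicit computations by means of Ringel's simplification \cite{R76} and of Reineke's Harder--Narasimhan recursion \cite{Re}. We do not treat general algebras with relations. In particular, the case of Lusztig's algebra for Dynkin and Euclidean quivers is left open.

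\smallskip

\emph{Plan of the paper.} Section 2 fixes the notation and explains how to pass from one quiver to another. The two computations, for the Kronecker quivers with two and three arrows, are in Section 3. Theorems A and B are proved in Section 4.

\section{Reminder on constructible functions}

\subsection{Generalities}\label{sec:gen}

Fix a prime $\ell\neq p$. For a variety $Z$ over $k$, let $\chi(Z)$ be the Euler characteristic of its $\ell$-adic cohomology with compact supports. We use the following standard properties, see \cite{D}.
\begin{itemize}
\item[(a)] The invariant $\chi$ is additive, so it extends to constructible sets. It is multiplicative on products and is preserved by bijective morphisms. We have $\chi(\bbA^1)=1$.
\item[(b)] For any morphism $Z\to T$, the Euler characteristic of the fibers is a constructible function on $T$. Its formation commutes with extensions of algebraically closed fields.
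\item[(c)] If $Z$ is defined over $\bbF_q$ and $|Z(\bbF_{q^r})|=P(q^r)$ for a polynomial $P\in\bbQ[t]$ and all $r\geqslant 1$, then $\chi(Z)=P(1)$.
\end{itemize}
For a constructible function $f:Z\to R$ we set $\int_Zf\,d\chi=\sum_{c\in R}c\,\chi(f^{-1}(c))$.

\subsection{Quivers}

\subsubsection{}
Let $Q$ be a finite quiver with set of vertices $I$. Representations are finite dimensional, and are over $k$ unless another field is specified. Write $h'$, $h''$ for the source and the target of an arrow $h$. Let $\varepsilon_i$ be the basis vector of $\bbZ^I$ at the vertex $i$, and let $S_i$ be the representation of dimension $\varepsilon_i$ on which all arrows vanish. The Euler form satisfies
$$\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$$
and depends only on the dimension vectors of $M$ and $N$. A representation $E$ is a \emph{brick} if $\End(E)=k$. It is \emph{exceptional} if moreover $\Ext^1(E,E)=0$. Let $\Gr_v(X)$ be the variety of subrepresentations of $X$ of dimension $v$.

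For $m\geqslant 2$, let $K_m$ be the quiver with vertices $0,1$ and $m$ arrows from $0$ to $1$.

\subsubsection{}
Let $\Rep(v)$ be the affine space of representations of dimension $v$. Then $\bfH(Q)$ is the direct sum over $v\in\bbN^I$ of the modules of constructible functions $\Rep(v)\to R$ which are constant on isomorphism classes. By \S\ref{sec:gen}(b), formula \eqref{product} defines a bilinear product on $\bfH(Q)$. Write $1_v$ for the characteristic function of $\Rep(v)$, and $1_M$ for that of the isomorphism class of $M$. If $X$ has dimension $v+w$, then
\begin{equation}\label{const}
(1_v*1_w)(X)=\chi(\Gr_w(X)).
\end{equation}

If $Q$ has no oriented cycle, let $\bfS(Q)$ be the smallest $R$-submodule which contains the functions $1_{n\varepsilon_i}$, for $i\in I$ and $n\in\bbN$, and is closed under $*$. Number the vertices so that $h'<h''$ for all arrows $h$. Then we have
$$1_v=1_{v_1\varepsilon_1}*\big(1_{v_2\varepsilon_2}*(\cdots)\big)\in\bfS(Q).$$

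\subsubsection{}\label{sec:sub}
Let $Q'$ be a subquiver of $Q$, not necessarily full. Extending by zero, we view representations of $Q'$ as representations of $Q$. They form a class closed under subquotients. Hence the restriction of functions is a surjective algebra homomorphism $\bfH(Q)\to\bfH(Q')$. If $Q$ has no oriented cycle, it maps $\bfS(Q)$ onto $\bfS(Q')$.

\subsection{Change of quiver}

\subsubsection{}
Let $\Gamma$ be a quiver without oriented cycles. A \emph{realization} of $\Gamma$ in $Q$ is a family of bricks $E_i$ of $Q$, labelled by the vertices of $\Gamma$, such that the following holds for all $i\neq j$:
\begin{itemize}
\item $\Hom(E_i,E_j)=0$,
\item $\dim\Ext^1(E_i,E_j)$ is at least the number of arrows from $i$ to $j$ in $\Gamma$.
\end{itemize}
For each arrow $e$ of $\Gamma$ choose a cocycle
$$c_e=(c_{e,h})_h\in\bigoplus_h\Hom_k\big((E_{e'})_{h'},(E_{e''})_{h''}\big),$$
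where $h$ runs over the arrows of $Q$. We require the classes in $\Ext^1$ attached to parallel arrows to be linearly independent. For a representation $M$ of $\Gamma$, let $\Phi(M)$ be the space $\bigoplus_iE_i\otimes M_i$ on which $h$ acts by
$$\sum_i(E_i)_h\otimes 1+\sum_ec_{e,h}\otimes M_e .$$
Then $\Phi$ is an exact functor such that $\Phi(S_i)=E_i$.

Let $\calW$ be the class of representations of $Q$ which have a filtration with factors among the $E_i$. It is closed under extensions. So the functions supported on $\calW$ form a subalgebra $\bfH(\calW)$ of $\bfH(Q)$. Set $\Phi^*f=f\circ\Phi$. Part (a) below is classical, see \cite{R76}.

\begin{lemma}\label{lem:transfer}\hfill
\begin{itemize}
\item[(a)] The functor $\Phi$ is fully faithful.
\item[(b)] The map $\Phi^*:\bfH(\calW)\to\bfH(\Gamma)$ is a surjective algebra homomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
If $M$ and $N$ are simple, then $\Phi$ is bijective on $\Hom(M,N)$ and injective on $\Ext^1(M,N)$ by construction. By the five lemma and induction on the lengths, the same holds for all $M$ and $N$. This proves (a).

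We claim that any subrepresentation $Y\subseteq\Phi(M)$ which belongs to $\calW$ is equal to $\Phi(N)$ for some $N\subseteq M$. Assume that $Y\neq0$, and let $Y_1\simeq E_i$ be the first step of a filtration of $Y$. By (a) we have $Y_1=\Phi(N_1)$ for some $N_1\subseteq M$. The claim follows by induction, applied to $Y/Y_1\subseteq\Phi(M/N_1)$.

Now let $f,g\in\bfH(\calW)$. By the claim, the integrand of $(f*g)(\Phi(M))$ vanishes outside the image of the injective morphism $N\mapsto\Phi(N)$. Since $\Phi$ is exact, \S\ref{sec:gen}(a) yields $\Phi^*(f*g)=\Phi^*f*\Phi^*g$.

Finally, let $Z$ be a constructible union of isomorphism classes of representations of $\Gamma$ of a given dimension. The representations isomorphic to some $\Phi(M)$ with $M\in Z$ form a constructible set, by Chevalley's theorem. By (a), the map $\Phi^*$ takes the characteristic function of this set to that of $Z$. So $\Phi^*$ is surjective.
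\end{proof}

\subsubsection{}
In order to apply Lemma \ref{lem:transfer} to spherical subalgebras, we need the following fact. Its proof combines Schofield's canonical weight \cite{S92} with the recursion in \cite{Re}. It does not use associativity.

\begin{lemma}\label{lem:exc}
Assume that $Q$ has no oriented cycle. If $E$ is exceptional, then $1_{E^{\oplus n}}\in\bfS(Q)$ for all $n$.
\end{lemma}

\begin{proof}
Set $\theta(M)=\langle E,M\rangle-\langle M,E\rangle$, and consider the slope $\theta(M)/\dim_kM$. Let $\sigma_v$ be the characteristic function of the semistable representations of dimension $v\neq0$. The existence and the uniqueness of Harder--Narasimhan filtrations give
$$1_v=\sum\sigma_{v^s}*\big(\sigma_{v^{s-1}}*(\cdots*\sigma_{v^1})\big),$$
where the sum is over all decompositions $v=v^1+\dots+v^s$ with strictly decreasing slopes. Indeed, each integral which occurs is over a point or over the empty set. By induction on $v$ we deduce that $\sigma_v\in\bfS(Q)$.

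Let $0\neq N\subsetneq E$. Since $E$ is a brick, we have $\Hom(E,N)=0$, hence $\langle E,N\rangle\leqslant0$. Since $\Ext^1(N,E)$ is a quotient of $\Ext^1(E,E)=0$, we have $\langle N,E\rangle>0$. Thus $\theta(N)<0$, and $E$ is stable of slope $0$.

Let $\alpha$ be the dimension vector of $E$, and let $M$ be semistable of dimension $n\alpha$ with $n>0$. Since $\langle E,M\rangle=n$, there is a nonzero map $E\to M$. It is injective, and its cokernel is zero or semistable of slope $0$. By induction on $n$, and since $\Ext^1(E,E)=0$, we get $M\simeq E^{\oplus n}$. Therefore $1_{E^{\oplus n}}=\sigma_{n\alpha}$.
\end{proof}

\section{The Kronecker quivers}\label{sec:Kronecker}

\subsection{A pencil of binary forms}

Let $V_d$ be the space of homogeneous polynomials of degree $d$ in $k[x,y]$. We use the same symbol for a nonzero form and for its class in the projective space $\bbP(V_d)$. Fix a positive multiple $n$ of $p$, and consider the plane
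$$\Pi=k\,x^{n-1}(x+y)\oplus k\,y^n\subset V_n .$$
The two generators are coprime. Hence
\begin{equation}\label{coprime}
\text{two elements of $\Pi$ with a common nonconstant factor are proportional.}
\end{equation}
So each $l\in\bbP(V_1)$ divides a unique element $F_l\in\bbP(\Pi)$, and the maps $l\mapsto F_l$ and $l\mapsto F_l/l$ are morphisms. The second one is injective. Indeed, the form $F_l/l$ is nonconstant, so it determines $F_l$ by \eqref{coprime}, and then it determines $l$.

Let $\nu(F)$ be the number of distinct linear factors of a form $F$. Let $U\subset\bbP(\Pi)$ be the complement of the two points $x^{n-1}(x+y)$ and $y^n$. We have $\chi(U)=0$.

\begin{lemma}\label{lem:pencil}\hfill
\begin{itemize}
\item[(a)] We have $\nu(F)=n$ for all $F\in U$.
\item[(b)] We have $\int_{\bbP(\Pi)}\nu\,d\chi=3$.
\end{itemize}
\end{lemma}

\begin{proof}
An element of $U$ is of the form $x^n+x^{n-1}y-ty^n$ with $t\neq0$. Since $p$ divides $n$, the derivative of $z^n+z^{n-1}-t$ is $-z^{n-2}$. Since $z=0$ is not a root, all the roots are simple. This proves (a). At the two remaining points of $\bbP(\Pi)$, the function $\nu$ takes the values $2$ and $1$. So the integral in (b) is $n\chi(U)+2+1=3$.
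\end{proof}

\subsection{The quiver $K_3$}

\begin{proposition}\label{prop:K3}
The algebra $\bfS(K_3)$ is not associative.
\end{proposition}

\begin{proof}
Take $n=p$. Let $X$ be the representation of $K_3$ such that $X_0=V_{n-1}\oplus\Pi$ and $X_1=V_n$, on which the three arrows act by
$$(G,F)\mapsto xG,\qquad(G,F)\mapsto yG,\qquad(G,F)\mapsto F .$$
Set $a=(n,n-1)$ and $b=(1,1)$. The dimension of $X$ is $a+2b$, and the functions $1_a$, $1_b$ belong to $\bfS(K_3)$. We compute the two bracketings of $1_a*1_b*1_b$ at $X$.

\smallskip

If $G\neq0$, then $xG$ and $yG$ are linearly independent. Hence the elements of $\Gr_b(X)$ are the subrepresentations
$$Y_F=\big(k\,(0,F)\,,\,kF\big),\qquad F\in\bbP(\Pi).$$
Let us describe $\Gr_b(X/Y_F)$. A point of it is given by a line in $V_{n-1}\oplus\Pi/kF$, spanned by the class of some pair $(G,F')$, such that $xG$, $yG$, $F'$ span at most a line modulo $F$. This span is never zero, so it determines the line at the vertex $1$.

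There is one such point with $G=0$. If $G\neq0$, the condition means that $F$ and $F'$ both belong to $GV_1$. Then $F'\in kF$ by \eqref{coprime}, and $G=F/l$ for a linear factor $l$ of $F$. Thus $\Gr_b(X/Y_F)$ has exactly $1+\nu(F)$ points. From \eqref{const} and Lemma \ref{lem:pencil}(b) we deduce that
\begin{equation}\label{five}
\big((1_a*1_b)*1_b\big)(X)=\int_{\bbP(\Pi)}(1+\nu)\,d\chi=5 .
\end{equation}

\smallskip

Next, let $Y\in\Gr_{2b}(X)$ and let $L$ be the projection of $Y_0$ to $V_{n-1}$. If $\dim L=2$, then $xL+yL$ has dimension at least $3$, which is impossible. So there are two cases.
\begin{itemize}
\item If $L=0$, then $Y=(0\oplus\Pi\,,\,\Pi)$. In this case $\Gr_b(Y)=\bbP(\Pi)$.
\item If $L=kG$, then $Y_1=GV_1$, and $Y_0$ has a basis $(G,F')$, $(0,F)$ with $F,F'\in GV_1$. By \eqref{coprime} we may assume that $F'=0$. So $F=F_l$ and $G=F_l/l$ for a unique $l\in\bbP(V_1)$. Conversely, each $l$ yields such a subrepresentation. In this case $\Gr_b(Y)=\{Y_F\}$.
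\end{itemize}
Thus $\Gr_{2b}(X)$ is the disjoint union of a point and of a bijective image of $\bbP(V_1)$, and we get
\begin{equation}\label{four}
\big(1_a*(1_b*1_b)\big)(X)=\chi(\bbP(\Pi))+\chi(\bbP(V_1))=4 .
\end{equation}
The difference between \eqref{five} and \eqref{four} is $1$, which is nonzero in $R$.
\end{proof}

\subsection{The quiver $K_2$}

With two arrows, the pencil $\Pi$ is no longer part of the representation. We put it in one of the functions instead.

\begin{proposition}\label{prop:K2}
The algebra $\bfH(K_2)$ is not associative.
\end{proposition}

\begin{proof}
Choose $n\geqslant3$. Let $X$ be the representation of $K_2$ such that $X_0=V_{n-1}$ and $X_1=V_n$, on which the arrows act by multiplication by $x$ and $y$. Set
$$C=\bbP(V_1)\setminus\{x\,,\,x+y\,,\,y\},\qquad\Sigma=\{F_l/l\,;\,l\in C\}\subset\bbP(V_{n-1}).$$
Note that $l\in C$ if and only if $F_l\in U$. The map $l\mapsto F_l/l$ is a bijection $C\to\Sigma$, hence $\chi(\Sigma)=\chi(C)=-1$. By Lemma \ref{lem:pencil}(a), each element of $\Sigma$ has $n-1$ distinct linear factors.

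\smallskip

We identify the two arrows with $x$ and $y$. Then each $l\in V_1$ gives a map $Z_0\to Z_1$ on any representation $Z$ of $K_2$. If $Z$ has dimension $(n-1,n-1)$, let $D(Z)\subseteq\bbP(V_1)$ be the set of all $l$ for which this map is not invertible. Let $f(Z)=1$ if $D(Z)$ is the set of linear factors of an element of $\Sigma$, and $f(Z)=0$ otherwise. This defines an element $f\in\bfH(K_2)$. Set $g=1_{(1,1)}$ and $h=1_{(0,1)}$.

The elements of $\Gr_{(1,2)}(X)$ are the subrepresentations
$$Y_G=(kG\,,\,GV_1),\qquad G\in\bbP(V_{n-1}).$$
We have $l\in D(X/Y_G)$ if and only if $lG'\in GV_1$ for some $G'\in V_{n-1}\setminus kG$, that is, if and only if $l$ divides $G$. Hence $f(X/Y_G)$ is $1$ if $G\in\Sigma$ and is $0$ otherwise. By \eqref{const} we have $(g*h)(Y_G)=\chi(\bbP^1)=2$. Therefore
\begin{equation}\label{minustwo}
\big(f*(g*h)\big)(X)=2\chi(\Sigma)=-2 .
\end{equation}

\smallskip

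The elements of $\Gr_{(0,1)}(X)$ are the lines $kF\subset V_n$. The subrepresentations of $X/kF$ of dimension $(1,1)$ are the $Y_G/kF$ such that $G$ divides $F$. So $(f*g)(X/kF)$ is the cardinality of the fiber over $F$ of the multiplication map
$$m:\Sigma\times\bbP(V_1)\to\bbP(V_n).$$
Set $\Delta=\{(F_l/l\,,\,l)\,;\,l\in C\}$. We have $\chi(\Delta)=-1$ and $m(\Delta)=U$.

We claim that two distinct points with the same image under $m$ both lie in $\Delta$. Write them as $(F_{l_1}/l_1\,,\,u_1)$ and $(F_{l_2}/l_2\,,\,u_2)$. Then $l_1\neq l_2$. The forms $F_{l_1}/l_1$ and $F_{l_2}/l_2$ have a common factor of degree $n-2\geqslant1$. So $F_{l_1}=F_{l_2}$ by \eqref{coprime}. It follows that $u_1l_2=u_2l_1$ in $\bbP(V_2)$, hence $u_1=l_1$ and $u_2=l_2$. This proves the claim.

By the claim and Lemma \ref{lem:pencil}(a), we have $m^{-1}(U)=\Delta$, the fibers over $U$ have $n$ points, and $m$ is injective outside $\Delta$. Therefore
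\begin{equation}\label{minusone}
\big((f*g)*h\big)(X)=\big(\chi(\Sigma\times\bbP(V_1))-\chi(\Delta)\big)+n\,\chi(U)=-1 .
\end{equation}
The difference between \eqref{minusone} and \eqref{minustwo} is $1$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem A}

\subsubsection{}\label{sec:finite}
First, let $Q$ be a Dynkin quiver or an oriented cycle. Then the subquotients of a given representation $X$ fall into finitely many isomorphism classes. In the Dynkin case this follows from Gabriel's theorem. For an oriented cycle, an indecomposable representation is either nilpotent and uniserial, or is determined by a Jordan block with a nonzero eigenvalue, and only finitely many eigenvalues occur in the subquotients of $X$.

So it is enough to prove that both bracketings of $1_M*1_N*1_P$ take the value $\chi(\mathcal F)$ at $X$, where $\mathcal F$ is the set of flags $Y'\subseteq Y\subseteq X$ such that
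$$X/Y\simeq M,\qquad Y/Y'\simeq N,\qquad Y'\simeq P.$$
Fix a representation $Z$. Let $T$ be a locally closed subvariety of the quiver Grassmannian of $X$ which consists of subrepresentations $Y$ with $Y\simeq Z$ and $X/Y\simeq M$. The dimension of $\Hom(Z,Y)$ is constant on $T$. Hence these spaces form a vector bundle over $T$, and the isomorphisms form an open subset which meets every fiber. So the tautological family is isomorphic to the constant family $Z$, locally for the Zariski topology.

The part of $\mathcal F$ which lies over $T$ is therefore a Zariski locally trivial fibration. Its fiber is $\{Y'\subseteq Z\,;\,Z/Y'\simeq N,\ Y'\simeq P\}$, so its Euler characteristic is $\chi(T)\,(1_N*1_P)(Z)$. Summing over a finite stratification, we get
$$\chi(\mathcal F)=\big(1_M*(1_N*1_P)\big)(X).$$
The other bracketing is treated in the same way, using the isomorphism class of $X/Y'$.

\subsubsection{}\label{sec:Euclid}
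Next, let $Q$ be a Euclidean quiver without oriented cycles, with minimal imaginary root $\delta$. Choose a vertex $e$ with $\delta_e=1$ which is a source or a sink. If $Q$ is a tree, any extending vertex is suitable, because it is a leaf. If $Q$ is a cycle, we take any source.

The vector $\delta-\varepsilon_e$ is the highest root of the Dynkin quiver $Q\setminus\{e\}$. Let $E$ be the indecomposable representation of this dimension. The bricks $E$ and $S_e$ have disjoint supports. The sum of the coordinates of $\delta$ at the other ends of the arrows incident to $e$ is $2\delta_e=2$. So one of the spaces $\Ext^1(S_e,E)$, $\Ext^1(E,S_e)$ has dimension $2$, and we get a realization of $K_2$ in $Q$. By Lemma \ref{lem:transfer} and Proposition \ref{prop:K2}, the algebra $\bfH(Q)$ is not associative.

\subsubsection{}
Finally, let $Q$ be any connected quiver which is neither a Dynkin quiver nor an oriented cycle. If $Q$ has no oriented cycle, then it contains a Euclidean subquiver, and we conclude by \S\S\ref{sec:sub}, \ref{sec:Euclid}.

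Otherwise, $Q$ contains an oriented cycle $\Omega$ and an arrow $h\notin\Omega$ with at least one end on $\Omega$. By \S\ref{sec:sub} we may assume that $Q=\Omega\cup\{h\}$. For $t\in k^\times$, let $L_t$ be the representation which is $k$ at each vertex of $\Omega$ and is zero elsewhere, on which $h$ acts by $0$, one fixed arrow of $\Omega$ acts by $t$, and the other arrows act by $1$. The $L_t$ are simple and pairwise non-isomorphic.
\begin{itemize}
\item Assume that both ends of $h$ are on $\Omega$. Then $\langle L_s,L_t\rangle=-1$, so $\Ext^1(L_s,L_t)\neq0$ for all $s,t$. Any three of the $L_t$ realize the quiver of type $\tilde A_2$ without oriented cycles.
\item Assume that $h$ has an end $j$ outside $\Omega$. Then $\Ext^1(L_t,S_j)\neq0$ for all $t$, or $\Ext^1(S_j,L_t)\neq0$ for all $t$, according to the orientation of $h$. So $S_j$ and any four of the $L_t$ realize a quiver of type $\tilde D_4$.
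\end{itemize}
In both cases $\bfH(Q)$ is not associative, by Lemma \ref{lem:transfer} and \S\ref{sec:Euclid}. Theorem A is proved. \qed

\subsection{Proof of Theorem B}

The Dynkin case follows from Theorem A. So it remains to prove the two propositions below.

\begin{proposition}\label{prop:wild}
Let $Q$ be a connected quiver without oriented cycles which is neither Dynkin nor Euclidean. Then $\bfS(Q)$ is not associative.
\end{proposition}

\begin{proposition}\label{prop:tame}
Let $Q$ be a Euclidean quiver without oriented cycles. Then $\bfS(Q)$ is associative.
\end{proposition}

\subsubsection{Proof of Proposition \ref{prop:wild}}
If $Q$ has two vertices, then it contains $K_3$, and we conclude by \S\ref{sec:sub} and Proposition \ref{prop:K3}. Assume that $Q$ has at least three vertices.

We claim that $Q$ contains a Euclidean subquiver $Q'$ which omits a vertex. If $Q$ is a tree, then it contains a Euclidean subtree, and this subtree is proper. Otherwise, let $Q'$ be a shortest cycle in the underlying graph. If $Q'$ contained all the vertices, then any further edge would produce a shorter cycle. So we would have $Q=Q'$, contrary to our hypothesis. The claim is proved.

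Since $Q$ is connected, some arrow $h$ joins a vertex $i$ of $Q'$ to a vertex $j$ outside $Q'$. By \S\ref{sec:sub} we may assume that $Q=Q'\cup\{h\}$. The indecomposable preprojective representations of $Q'$ are exceptional, and their dimensions at $i$ are unbounded. Choose one of them, say $E$, such that $\dim E_i\geqslant3$. It is still exceptional as a representation of $Q$.

The bricks $E$ and $S_j$ have disjoint supports. One of the spaces $\Ext^1(E,S_j)$, $\Ext^1(S_j,E)$ has dimension $\dim E_i$. So they give a realization of $K_3$ in $Q$. By Lemma \ref{lem:exc}, the functions $1_{E^{\oplus n}}$ and $1_{S_j^{\oplus n}}$ belong to $\bfS(Q)\cap\bfH(\calW)$. By Lemma \ref{lem:transfer}, the homomorphism $\Phi^*$ takes them to the generators of $\bfS(K_3)$. Thus $\bfS(K_3)$ is a quotient of a subalgebra of $\bfS(Q)$, and we conclude by Proposition \ref{prop:K3}. \qed

\subsubsection{Reminder on Euclidean quivers}
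Let $Q$ be as in Proposition \ref{prop:tame}, and let $\kappa$ be a finite or algebraically closed field. By \cite{DlR}, each representation of $Q$ over $\kappa$ is of the form
$$M=M^\circ\oplus\bigoplus_zT_z[\lambda(z)].$$
The summand $M^\circ$ is a sum of preprojective representations, preinjective representations and representations in the non-homogeneous tubes. Its isomorphism class is described by data which do not depend on $\kappa$. The index $z$ runs over the \emph{homogeneous points}, that is, the closed points of $\bbP^1_\kappa$ outside a fixed set of at most three rational points. The symbol $\lambda(z)$ is a partition, empty for almost all $z$, and $T_z[\lambda]$ is the corresponding object of the tube at $z$. Over $\bar\kappa$, the representation $T_z[\lambda]$ becomes the sum of the $T_w[\lambda]$ over all points $w$ above $z$.

The \emph{form} of $M$ consists of the class of $M^\circ$ and of the multiset of pairs $(\deg z,\lambda(z))$ with $\lambda(z)$ nonempty. There are finitely many forms in each dimension. A form is \emph{split} if all the degrees which occur are equal to $1$. Over $k$ all forms are split. The representations of a given form make up a constructible set, called a decomposition class in \cite{BD}, \cite{H}, which is defined over the prime field.

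We use the following theorem of Deng and Ruan \cite{DR}.

\begin{theorem}\label{thm:DR}
Fix classes $M^\circ,N^\circ,X^\circ$, degrees $d_1,\dots,d_r$, and possibly empty partitions $\lambda_s,\mu_s,\rho_s$ for $s=1,\dots,r$. There is a polynomial $\psi\in\bbQ[t]$ with the following property. Let $q$ be large enough, let $z_1,\dots,z_r$ be distinct homogeneous points over $\bbF_q$ of degrees $d_1,\dots,d_r$, and set
$$M=M^\circ\oplus\bigoplus_sT_{z_s}[\lambda_s],\quad N=N^\circ\oplus\bigoplus_sT_{z_s}[\mu_s],\quad X=X^\circ\oplus\bigoplus_sT_{z_s}[\rho_s].$$
Then the number of $Y\subseteq X$ with $X/Y\simeq M$ and $Y\simeq N$ is $\psi(q)$.
\end{theorem}

\begin{lemma}\label{lem:forms}
For any forms $a,b,c$ there is a polynomial $g_{ab}^c\in\bbQ[t]$ such that the following holds.
\begin{itemize}
\item[(a)] If $q$ is large and $X$ is a representation over $\bbF_q$ of form $c$, then $g_{ab}^c(q)$ is the number of $Y\subseteq X$ such that $X/Y$ has form $a$ and $Y$ has form $b$.
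\item[(b)] If $c$ is split and one of $a$, $b$ is not split, then $g_{ab}^c(1)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We sum over the isomorphism classes $M$ of $X/Y$ and $N$ of $Y$. Call a homogeneous point \emph{new} if it occurs in $M$ or in $N$, but not in $X$. Group the pairs $(M,N)$ according to the following data: the partitions of $M$ and $N$ at each point of $X$, and the multiset of triples formed by the degree of a new point and the two partitions at this point. There are finitely many groups, and they are indexed independently of $q$ and $X$. By Theorem \ref{thm:DR}, all the pairs in one group contribute the same polynomial in $q$.

Let $I_d(q)$ be the number of homogeneous points of degree $d$. Let $n_d$ be the number of points of degree $d$ which occur in $X$, and let $m_d$ be the number of new points of degree $d$ in a given group. The cardinality of this group is a rational constant times
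$$\prod_d\prod_{j=0}^{m_d-1}\big(I_d(q)-n_d-j\big).$$
Each $I_d$ is a polynomial, which proves (a).

Under the hypothesis of (b), in every group there is a $d\geqslant2$ with $m_d>0$, and we have $n_d=0$. So the product above is divisible by $I_d$. For $d\geqslant 2$ we have
$$I_d(t)=\frac1d\sum_{e|d}\mu(d/e)\,t^e,$$
where $\mu$ is the M\"obius function. This polynomial vanishes at $t=1$, which proves (b).
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:tame}}
For a split form $a$, let $1_a\in\bfH(Q)$ be the characteristic function of its decomposition class. We claim that
\begin{equation}\label{structure}
1_a*1_b=\sum_{c\ \mathrm{split}}g_{ab}^c(1)\,1_c .
\end{equation}
By \S\ref{sec:gen}(b) we may assume that $k=\bar\bbF_p$. Let $X$ have form $c$. Choose a large $q$ such that $X$ has a model of form $c$ over $\bbF_q$. Consider the constructible set
$$Z=\{Y\subseteq X\,;\,X/Y\ \text{has form}\ a,\ Y\ \text{has form}\ b\}.$$
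It is defined over $\bbF_q$. By Lemma \ref{lem:forms}(a), for all $r\geqslant1$ we have
$$|Z(\bbF_{q^r})|=\sum_{a',b'}g_{a'b'}^c(q^r),$$
where $a'$ and $b'$ run over the forms which become $a$ and $b$ over $k$. From \S\ref{sec:gen}(c) and Lemma \ref{lem:forms}(b) we get $\chi(Z)=g_{ab}^c(1)$. This proves \eqref{structure}.

Now let $a,b,d,c$ be split forms. Counting in two ways the two-step flags in a representation of form $c$ over $\bbF_q$, for all large $q$, gives the identity of polynomials
$$\sum_eg_{ab}^e\,g_{ed}^c=\sum_eg_{ae}^c\,g_{bd}^e ,$$
where $e$ runs over all forms. We evaluate it at $t=1$. Since $c$ is split, the terms in which $e$ is not split vanish by Lemma \ref{lem:forms}(b). By \eqref{structure}, the resulting equality says that
$$(1_a*1_b)*1_d=1_a*(1_b*1_d).$$
So the functions $1_a$ span an associative subalgebra of $\bfH(Q)$. It contains all the functions $1_v$, hence it contains $\bfS(Q)$. This proves Proposition \ref{prop:tame}, and Theorem B. \qed

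\subsection{Nilpotent varieties}

Let $Q$ be a connected quiver without oriented cycles. Formula \eqref{product} also defines a product on constructible functions of nilpotent modules over the preprojective algebra of $Q$. Let $\mathbf M(Q)$ be the subalgebra generated by the functions $1_{n\varepsilon_i}$. Over the complex numbers, this is the algebra in which Lusztig defines the semicanonical basis \cite{L91}, \cite{L00}.

\begin{corollary}\label{cor:Lusztig}
If $Q$ is neither Dynkin nor Euclidean, then $\mathbf M(Q)$ is not associative in any positive characteristic.
\end{corollary}

\begin{proof}
A representation of $Q$, on which the reverse arrows act by zero, is a nilpotent module over the preprojective algebra. These modules form a class closed under subquotients. So the restriction of functions is a surjective algebra homomorphism $\mathbf M(Q)\to\bfS(Q)$, and we apply Theorem B.
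\end{proof}

\begin{remark}
The argument of \S\ref{sec:finite} applies to any finite dimensional algebra of finite representation type. Hence $\mathbf M(Q)$ is associative in all characteristics if $Q$ is of type $A_n$ with $n\leqslant4$. We do not know what happens for the other Dynkin quivers or for the Euclidean ones.
\end{remark}

\end{document}
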